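\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bfseries Exact Budget Balance via Deposits and Refunds:\\
Feasibility and Transfer Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a simpler proof of Odahara's characterization of the payment rules that an ambiguous menu can balance exactly. Every admissible menu collects deposits into a pool and then refunds the whole pool. A repair therefore exists precisely when one scalar equation has a solution: the surplus must equal the size of the pool times the fraction of it that the agents write off. This equation yields necessity, sufficiency, and the closed form together. It also yields the classification for arbitrary preserving weights, previously obtained from Farkas' lemma. A second short argument proves the exact and capped transfer frontiers at once, by moving a single menu along a line until an entry reaches the cap. The results keep their original hypotheses, and the proofs use no outside theorem.
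\end{abstract}

\noindent\textbf{JEL Codes:} D82, D81, D44

% ========================================================================
\section{Introduction}\label{sec:intro}
% ========================================================================

A mechanism that raises revenue usually cannot hand all of it back without disturbing incentives. \citet{Odahara2026} shows that it can when agents judge a menu of payment rules by its worst case. The central result of that paper, its Theorem~3.5, states that under a reference-wedge condition a payment rule has a budget-balance transformation if and only if it never runs a deficit, and it supplies a formula for the transformation. Theorem~B.7 there is the general form, which covers arbitrary preserving weights. This paper derives both from one change of variables.

The idea is to treat each agent's largest possible payment as a deposit. Any other payment of hers is the deposit less a refund. Budget balance says that the deposits are refunded in full under every label, so the label decides only who receives them. Pessimistic agents jointly value their refunds at less than the pool. The part they write off is the surplus that the menu removes.

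The argument is simplified in two places.

First, feasibility reduces to the sign of one number. The original treatment uses a double-sum identity for necessity and verifies a given formula for sufficiency. For general weights it starts afresh with Farkas' lemma, three families of multipliers, and an auxiliary lemma on reference sets. Here Lemma~\ref{lem:pool} lists all transformations, and each of these conclusions is read from the list. The closed form is the case of equal refunds.

Second, transfer capacity requires only one construction. The original proofs of the two frontiers (Theorems~4.5 and~C.1 there) use a symmetrization lemma and five attaining families, checked over ranges of exposure delimited by $1/7$, $1/4$, and $1/n$. Here one parameter is raised until some payment reaches the cap. The payment that gets there first identifies the bound that is tight, so no threshold has to be computed.

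The gains differ in kind. The original proof of the wedge case is already short, and the improvement there is that one equivalence gives both directions and produces the formula. For the general classification and the frontiers, the proofs also become much shorter. The theorems themselves are Odahara's. The participation results of that paper are not revisited.

\paragraph{Related literature.}
The closest work is \citet{Odahara2026}, which contains the only earlier proofs known to me. Several ingredients below come from it. The refunds are its adverse-label spreads; the step added here is to use their common column total to parametrize all menus. The three capacity bounds, the identity \eqref{eq:id2}, and the symmetric pattern of the matrix \eqref{eq:path} also appear there. The direct identity \eqref{eq:id3} and the stopping argument replace its symmetrization and case analysis. Everything that is used is proved below.

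The preferences are those of \citet{GilboaSchmeidler1989}. \citet{DiTillioKosMessner2017} and \citet{Guo2019} study ambiguity as a design instrument. The relation between common beliefs and the absence of mutually acceptable bets, which lies behind the general classification, is established by separation arguments in \citet{Samet1998} and \citet{BillotEtAl2000}. A pool that is paid out in full is the familiar pari-mutuel device \citep{EisenbergGale1959}. The stopping argument borrows the ideas of the ratio test and complementary slackness from linear programming, but needs no duality theorem.

Section~\ref{sec:setup} gives an example and the definitions. Section~\ref{sec:main} proves the transformation theorem and its general form. Section~\ref{sec:price} proves the frontiers, and Section~\ref{sec:conclusion} concludes.

% ========================================================================
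\section{Payment Menus and Preservation}\label{sec:setup}
% ========================================================================

\subsection{A motivating Vickrey pool}

Take the three-bidder Vickrey payments $x=(6,0,0)$ from Example~3.10 of \citet{Odahara2026}. There are three labels, each known to have probability at least $1/6$. Collect deposits $(8,2,2)$. When label $j$ is drawn, divide the pool of $12$ equally between the two bidders other than $j$. Table~\ref{tab:pool} lists the net payments.

\begin{table}[ht]
\centering
\caption{Deposits and net payments in a three-bidder Vickrey state}
\label{tab:pool}
\begin{tabular}{@{}lrrrr@{}}
\toprule
 & Deposit & Label 1 & Label 2 & Label 3\\
\midrule
Bidder 1 & $8$ & $8$ & $2$ & $2$\\
Bidder 2 & $2$ & $-4$ & $2$ & $-4$\\
Bidder 3 & $2$ & $-4$ & $-4$ & $2$\\
\midrule
Total & $12$ & $0$ & $0$ & $0$\\
\bottomrule
\end{tabular}
\end{table}

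In her worst case, a bidder receives the refund of $6$ with probability $1/3$, so she values it at $2$. Evaluated payments are thus $(6,0,0)$, as before. Together the bidders write off half of the pool, and that half is the Vickrey revenue.

\subsection{Menus and transformations}

Let $N=\{1,\dots,n\}$, with $n\ge2$, index both agents (subscripts) and labels (superscripts). Write $\Delta(N)$ for the probability simplex and $e_i$ for its $i$th vertex. A \emph{payment rule} assigns a vector $x(\omega)\in\mathbb R^n$ to each report profile, or state, $\omega$. Its \emph{surplus} is $s(\omega):=\sum_ix_i(\omega)$. Each agent has report-independent \emph{preserving weights} $q_i\in\Delta(N)$. A \emph{menu} specifies the payment $z_i^j(\omega)$ of agent $i$ under label $j$.

\begin{definition}[Budget-balance transformation]
A menu $z$ is a \emph{BB transformation} of $x$ if, at every state and for all $i,j\in N$,
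\begin{align}
  z_i^j&\le z_i^i &&\text{(dominance)},\tag{D}\label{eq:D}\\
  \textstyle\sum_h z_h^j&=0 &&\text{(balance)},\tag{B}\label{eq:B}\\
  \textstyle\sum_\ell q_i^\ell z_i^\ell&=x_i &&\text{(preservation)}.\tag{P}\label{eq:P}
\end{align}
\end{definition}

No condition links two states. A transformation therefore exists exactly when the system is solvable at each state, and all proofs below fix a state and omit it from the notation.

\subsection{Worst-case weights}

In the leading interpretation, agent $i$ knows only that label $j$ has probability at least $(1-\varepsilon_i^j)k^j$, for a \emph{reference} $k\in\Delta(N)$ and \emph{exposures} $\varepsilon_i^j\in[0,1]$. Under \eqref{eq:D}, her expected payment is largest when all unassigned probability goes to label $i$. Her worst case is then
\begin{equation}\label{eq:floors}
  q_i^j=(1-\varepsilon_i^j)k^j\quad(j\ne i),
  \qquad q_i^i=1-\sum_{j\ne i}q_i^j.
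\end{equation}
With these weights, \eqref{eq:P} equates her worst-case payment with $x_i$ at every report profile. A max--min agent with quasi-linear utility thus faces the same incentives as in the original mechanism. Weights of the form \eqref{eq:floors} are assumed only where stated.

% ========================================================================
\section{Exact Balance from a Common Pool}\label{sec:main}
% ========================================================================

\subsection{Deposits and refunds}

A \emph{sharing rule} $p$ assigns to each label $j$ a vector of shares $p^j\in\Delta(N)$ with $p_j^j=0$. Define agent $i$'s \emph{evaluated share} and the \emph{write-off rate} by
\[
  \pi_i(p):=\sum_jq_i^jp_i^j,
  \qquad
  \rho(p):=1-\sum_i\pi_i(p)=1-\sum_j\sum_{i\ne j}q_i^jp_i^j .
\]

\begin{lemma}[Pool representation]\label{lem:pool}
For any preserving weights, the BB transformations of $x$ at a state are exactly the menus
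\begin{equation}\label{eq:pool}
  z_i^j=x_i+\tau\bigl(\pi_i(p)-p_i^j\bigr)
\end{equation}
in which $p$ is a sharing rule, $\tau\ge0$, and
\begin{equation}\label{eq:scalar}
  s=\tau\rho(p).
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be a BB transformation. The refunds $z_i^i-z_i^j$ are nonnegative by \eqref{eq:D} and vanish for $i=j$. By \eqref{eq:B}, their sum over $i$ is the same number $\tau:=\sum_iz_i^i$ under every label. Hence $\tau\ge0$ and $z_i^j=z_i^i-\tau p_i^j$ for some sharing rule $p$, which is arbitrary if $\tau=0$. Now \eqref{eq:P} reads $z_i^i=x_i+\tau\pi_i(p)$, so $z$ has the form \eqref{eq:pool}.

Every menu of that form with $\tau\ge0$ satisfies \eqref{eq:D} and \eqref{eq:P}. Its payments under each label sum to $s-\tau\rho(p)$, so it satisfies \eqref{eq:B} if and only if \eqref{eq:scalar} holds.
\end{proof}

\subsection{The transformation theorem}

The weights satisfy the \emph{reference-wedge condition} if some $k\in\Delta(N)$ has $q_i^j\le k^j\le q_j^j$ for all $i\ne j$, and $R:=\sum_iq_i^i-1>0$.

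\begin{theorem}[Exact transformation; Odahara's Theorem~3.5]\label{thm:main}
Under the reference-wedge condition, a payment rule $x$ has a BB transformation if and only if $s(\omega)\ge0$ at every state. In that case, one transformation is
\begin{equation}\label{eq:closed}
  z_i^j(\omega)=x_i(\omega)+\frac{\mathbf 1\{j=i\}-q_i^i}{R}\,s(\omega).
\end{equation}
\end{theorem}

\begin{proof}
Every sharing rule has $\rho(p)\ge1-\sum_jk^j=0$, so \eqref{eq:scalar} requires $s\ge0$. Equal shares, $p_i^j=1/(n-1)$ for $i\ne j$, give $\pi_i=(1-q_i^i)/(n-1)$ and $\rho=R/(n-1)$. For $s\ge0$, the pool $\tau=(n-1)s/R$ then solves \eqref{eq:scalar}, and \eqref{eq:pool} becomes \eqref{eq:closed}.
\end{proof}

\begin{corollary}[One exposed agent; Odahara's Theorem~3.7]
Let the weights be given by \eqref{eq:floors}, with $k^j>0$ for every $j$. If $\varepsilon_i^j=0$ for all $i\ne j$, then $x$ has a BB transformation if and only if $s=0$ at every state. Otherwise it has one if and only if $s\ge0$ at every state.
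\end{corollary}

\begin{proof}
Here $\rho(p)=\sum_jk^j\sum_{i\ne j}\varepsilon_i^jp_i^j\ge0$. This rate is identically zero in the first case and positive at equal shares in the second. Apply Lemma~\ref{lem:pool}.
\end{proof}

\subsection{Arbitrary preserving weights}

Without the wedge, the only remaining question is which signs $\rho$ can take. The answer is stated through the sets
\begin{align*}
  K^+&:=\{k\in\Delta(N):q_i^j\le k^j\le q_j^j\text{ for all }i\ne j\},\\
  K^-&:=\{k\in\Delta(N):q_i^j\ge k^j\ge q_j^j\text{ for all }i\ne j\}.
\end{align*}

\begin{theorem}[Complete classification; Odahara's Theorem~B.7]\label{thm:general}
Fix any preserving weights and a state. If $s=0$, a BB transformation exists at that state. If $s>0$, one exists if and only if $K^-=\varnothing$. If $s<0$, one exists if and only if $K^+=\varnothing$.
\end{theorem}

\begin{proof}
For $s=0$, take $\tau=0$. For $s\ne0$, Lemma~\ref{lem:pool} asks for a sharing rule whose write-off rate has the sign of $s$. Put $\overline q^{\,j}:=\max_{i\ne j}q_i^j$ and $\underline q^{\,j}:=\min_{i\ne j}q_i^j$. Shares are chosen separately for each label, so
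\[
  \max_p\rho(p)=1-\sum_j\underline q^{\,j},
  \qquad
  \min_p\rho(p)=1-\sum_j\overline q^{\,j}.
\]
A surplus can thus be repaired exactly when $\sum_j\underline q^{\,j}<1$, and a deficit exactly when $\sum_j\overline q^{\,j}>1$.

If $k\in\Delta(N)$ is at least $q_i$ in every coordinate other than $i$, then $k^i\le q_i^i$, because both vectors sum to one. Hence $K^+=\{k\in\Delta(N):k\ge\overline q\}$, which is empty exactly when $\sum_j\overline q^{\,j}>1$. In the same way $K^-=\{k\in\Delta(N):k\le\underline q\}$, which is empty exactly when $\sum_j\underline q^{\,j}<1$.
\end{proof}

The four cases of the original statement follow. The requirement at each state is $s\ge0$ if only $K^+$ is nonempty, $s\le0$ if only $K^-$ is nonempty, $s=0$ if both are nonempty, and vacuous if both are empty. The proof is also constructive. To repair a surplus, give the whole pool under label $j$ to an agent $i\ne j$ who puts the least weight on $j$. To repair a deficit, give it to one who puts the most weight on $j$.

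\begin{remark}[Support-only partitions]
Odahara's Theorem~3.1 follows in the same way. There a surjection $a:N\to J$ assigns the adverse labels, dominance reads $z_i^j\le z_i^{a(i)}$, and $q_i$ is concentrated on $a(i)$. If $|J|\ge2$, the proof of Lemma~\ref{lem:pool} applies with deposits $z_i^{a(i)}$ and with each $p^j$ supported outside $a^{-1}(j)$. Then $\pi_i=0$ and $\rho=1$. Repairs exist exactly when $s\ge0$ and are the menus $z_i^j=x_i-sp_i^j$; equal shares give the original formula. If $|J|=1$, preservation forces $z=x$, and balance forces $s=0$.
\end{remark}

% ========================================================================
\section{Transfer Capacity}\label{sec:price}
% ========================================================================

This section determines how large the payments in a repair must be. Let $n\ge3$, let all agents have a common exposure $\varepsilon\in(0,1)$, and consider a \emph{single-winner} state:
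\[
  q_i=(1-\varepsilon)k+\varepsilon e_i,
  \qquad x=(t,0,\dots,0),\quad t>0.
\]
Write $T_j:=\sum_iz_i^j$ for the imbalance under label $j$. When $k$ is uniform, each agent puts weight $\beta:=(1-\varepsilon)/n$ on every other agent's label and $\alpha:=\beta+\varepsilon$ on her own.

\subsection{The cap--imbalance region}

\begin{theorem}[Attainable caps and imbalances]\label{thm:region}
Let $k$ be uniform and let $m,\delta\ge0$. A menu satisfying \eqref{eq:D}, \eqref{eq:P}, $\max_{i,j}|z_i^j|\le m$, and $\max_j|T_j|\le\delta$ exists if and only if
\begin{align}
  t&\le m,\label{eq:b1}\\
  t&\le(1-\varepsilon)\delta+n\varepsilon m,\label{eq:b2}\\
  (1+2\varepsilon)t&\le(1-\varepsilon^2)\delta+\varepsilon(4-\varepsilon)m
  \qquad\text{(required only for $n=3$)}.\label{eq:b3}
\end{align}
Necessity does not use \eqref{eq:D}. The first two bounds are necessary for every reference $k$, and \eqref{eq:b2} uses the cap only through $z_i^i\le m$.
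\end{theorem}

\begin{proof}
\emph{Necessity.} Take the winner's preservation equation, then the sum of all preservation equations, and then, for $n=3$ and uniform $k$, their sum with weights $(\alpha,\beta,\beta)$:
\begin{align}
  t&=\textstyle\sum_jq_1^jz_1^j,\label{eq:id1}\\
  t&=\textstyle(1-\varepsilon)\sum_jk^jT_j+\varepsilon\sum_iz_i^i,\label{eq:id2}\\
  \alpha t&=\beta^2T_1+\alpha\beta(T_2+T_3)
     +\varepsilon(\alpha+\beta)z_1^1-\varepsilon\beta(z_2^3+z_3^2).\label{eq:id3}
\end{align}
Bounding each term gives \eqref{eq:b1}--\eqref{eq:b3}. For the last of these, multiply by $3$ and use $\beta+2\alpha=1+\varepsilon$ and $3(\alpha+3\beta)=4-\varepsilon$.

\emph{Sufficiency.} If $\delta\ge t$, the constant menu $z_i^j=x_i$ works. Assume therefore that $\delta<t\le m$. For $d\ge0$, consider the following menu, whose rows are agents and whose columns are labels:
\begin{equation}\label{eq:path}
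  \begin{pmatrix}
    m&b&b&\cdots&b\\
    c&d&f&\cdots&f\\
    c&f&d&\cdots&f\\
    \vdots&\vdots&\vdots&\ddots&\vdots\\
    c&f&f&\cdots&d
  \end{pmatrix},
  \qquad
  \begin{aligned}
    c&:=\frac{\delta-m}{n-1},\\
    f&:=-\frac{c+\alpha d/\beta}{n-2},\\
    b&:=\delta+c+\varepsilon d/\beta.
  \end{aligned}
\end{equation}
The entries are chosen so that each loser's evaluated payment is zero and each column sums to $\delta$:
\[
  \alpha d+\beta c+\beta(n-2)f=0,
  \qquad m+(n-1)c=b+d+(n-2)f=\delta.
\]
At $d=0$, every entry lies in $[-m,m]$, since $-m\le c\le0\le\delta\le m$. As $d$ rises, $b$ rises and $f$ falls. Stop at the first $d$ for which $b=m$, $d=m$, or $f=-m$.

The stopped menu respects the cap. It also satisfies \eqref{eq:D}. Indeed, $b\le m$ and $c\le0\le d$. The remaining inequality $f\le d$ is immediate if $d=m$ or $f=-m$, and if $b=m$ then $(n-2)f=\delta-m-d\le0$.

Let $t'$ be the winner's evaluated payment in the stopped menu. That menu preserves $(t',0,\dots,0)$, so the identities above hold with $t'$ in place of $t$.
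\begin{itemize}
\item If $b=m$, then \eqref{eq:id1} shows that $t'$ satisfies \eqref{eq:b1} with equality.
\item If $d=m$, then \eqref{eq:id2} shows that $t'$ satisfies \eqref{eq:b2} with equality.
\item Otherwise $f=-m$, so $(n-2)m=b+d-\delta<2m$ and $n=3$. Then \eqref{eq:id3} shows that $t'$ satisfies \eqref{eq:b3} with equality.
\end{itemize}
In each case $t$ obeys the same bound, so $0<t\le t'$. Multiplying the stopped menu by $t/t'$ gives the required menu.
\end{proof}

The construction is explicit, since the stopping value is
\[
  d=\min\Bigl\{\frac{\beta}{\varepsilon}(m-\delta-c),\ \ m,\ \
  \frac{\beta}{\alpha}\bigl((n-2)m-c\bigr)\Bigr\}.
\]
It also shows why three agents are special. Under a loser's label, the winner and that loser together pay at most $2m$. Two or more remaining agents can always absorb this amount within the cap, whereas one may not be able to.

\subsection{The exact and capped frontiers}

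Let $m^\ast$ be the least cap of a BB transformation at the given state. Let $\delta_m^\ast$ be the least value of $\max_j|T_j|$ over menus that satisfy \eqref{eq:D} and \eqref{eq:P} within cap $m$, with $\delta_m^\ast=+\infty$ if there is no such menu.

\begin{corollary}[Both frontiers; Odahara's Theorems~4.5 and~C.1]
Let $k$ be uniform. Then
\[
  m^\ast=
  \begin{cases}
    \max\Bigl\{t,\ \dfrac{t}{n\varepsilon}\Bigr\},&n\ge4,\\[9pt]
    \max\Bigl\{\dfrac{t}{3\varepsilon},\
       \dfrac{(1+2\varepsilon)t}{\varepsilon(4-\varepsilon)}\Bigr\},&n=3.
  \end{cases}
\]
For $m<t$ one has $\delta_m^\ast=+\infty$, and for $m\ge t$,
\[
  \delta_m^\ast=
  \begin{cases}
    \max\Bigl\{0,\ \dfrac{t-n\varepsilon m}{1-\varepsilon}\Bigr\},&n\ge4,\\[9pt]
    \max\Bigl\{0,\ \dfrac{t-3\varepsilon m}{1-\varepsilon},\
       \dfrac{(1+2\varepsilon)t-\varepsilon(4-\varepsilon)m}{1-\varepsilon^2}\Bigr\},&n=3.
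  \end{cases}
\]
All finite values are attained.
\end{corollary}

\begin{proof}
Solve \eqref{eq:b1}--\eqref{eq:b3} for $m$ at $\delta=0$, and then for $\delta\ge0$ at fixed $m$. When $n=3$ and $\delta=0$, bound \eqref{eq:b3} implies \eqref{eq:b1}, because $1+2\varepsilon-\varepsilon(4-\varepsilon)=(1-\varepsilon)^2\ge0$.
\end{proof}

Part~(i) of each original theorem gives lower bounds for a nonuniform reference. These are \eqref{eq:b1} and \eqref{eq:b2}, in the generality recorded at the end of Theorem~\ref{thm:region}.

\begin{example}[A cap-minimizing three-bidder menu]
Let $n=3$, $\varepsilon=1/2$, and $t=7$, so that $m^\ast=8$. With $m=8$ and $\delta=0$, the entries of \eqref{eq:path} are $c=-4$, $b=3d-4$, and $f=4-4d$. The first to reach the cap is $f$, at $d=3$. The three payment vectors are then $(8,-4,-4)$, $(5,3,-8)$, and $(5,-8,3)$. Each sums to zero, and the weights $\alpha=2/3$ and $\beta=1/6$ give evaluated payments $(7,0,0)$.
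\end{example}

% ========================================================================
\section{Conclusion}\label{sec:conclusion}
% ========================================================================

Dominance and balance together say that a menu is a fully refunded pool of deposits. Preservation then fixes the deposits and leaves the single equation $s=\tau\rho(p)$, from which the transformation theorem and the complete classification follow. The transfer frontiers come from three weighted sums of the preservation equations and one line of menus that makes one of the resulting bounds tight. As in the original paper, the feasibility results concern menus with fixed adverse labels, and the frontier formulas proved here concern single-winner states with a uniform reference.

\end{document}
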